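\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{numba}[subsection]{}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title{Lie groups of holomorphic and real analytic maps\\ on non-compact manifolds}
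\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a connected Stein manifold. We show that the group $\cO(M,H)$ of holomorphic maps, with the compact-open topology, is a Lie group for every finite-dimensional complex Lie group $H$ if and only if the integral homology of $M$ is finitely generated. It is then a $C^0$-regular real Lie group with Lie algebra $\cO(M,L(H))$. If $M$ is a smooth affine variety, it is a complex Lie group. The same homological condition characterizes the connected real analytic manifolds $M$ for which all of the groups $C^\omega(M,H)$ of real analytic maps are $C^0$-regular Lie groups. The charts are limits of transformations which read off finitely many values of a map and then act on it pointwise.
\end{abstract}

\noindent
{\small MSC 2020: 22E65 (primary); 22E67, 26E05, 32M17, 32Q56, 46T10, 58D15}

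\tableofcontents

\section*{Introduction and statement of results}

Groups of maps from a compact manifold to a Lie group are Lie groups for a simple reason: a map close to the identity element has a logarithm. On a non-compact manifold, an identity neighborhood constrains a map only on a compact set, and the argument breaks down. For analytic maps there is a second obstacle, as they cannot be cut into pieces. In this paper, we determine the Stein manifolds and the real analytic manifolds on which the analytic maps nevertheless form Lie groups.

Let $\K\in\{\R,\C\}$, let $M$ be a connected, second countable $\K$-analytic manifold, and $H$ a Lie group over $\K$ with Lie algebra $\h$. Both $M$ and $H$ are finite-dimensional throughout. The group $G$ of all $\K$-analytic maps $M\to H$ is denoted $\cO(M,H)$ if $\K=\C$ and $C^\omega(M,H)$ if $\K=\R$. It is the projective limit of the Lie groups $\Germ_\K(K,H)$ of germs around non-empty compact sets $K\subseteq M$, which were studied by Dahmen, Gl\"ockner and Schmeding \cite{DGS}. We give $G$ the projective limit topology. For $\K=\C$, this is the compact-open topology.\\[2.5mm]
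{\bf Definition.} A Lie group structure on the topological group $G$ is \emph{natural} if a map from a locally convex manifold to $G$ is smooth precisely when it is smooth as a map to each of the groups $\Germ_\K(K,H)$.\\[2.5mm]
There is at most one natural structure. Recall that a Lie group $G$ is \emph{$C^0$-regular} if the initial value problem $\eta'=\eta.\gamma$, $\eta(0)=1$ is solvable for every continuous $\gamma\colon[0,1]\to L(G)$, and $\eta(1)$ depends smoothly on $\gamma$. This implies regularity in the sense of Milnor \cite{Mil84}, \cite{Neeb}.

\paragraph{Theorem A} \emph{Let $M$ be a connected Stein manifold such that $H_*(M,\Z)$ is finitely generated, and $H$ be a complex Lie group. Then $\cO(M,H)$ has a natural structure of a real Fr\'echet--Lie group. It is $C^0$-regular, with Lie algebra $\cO(M,\h)$.}\\[2.5mm]
Nothing is assumed about the ends of $M$ or about the linear topological structure of $\cO(M)$. In the algebraic case, we find holomorphic charts:

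\paragraph{Theorem B} \emph{If $M$ is a connected smooth complex affine variety and $H$ a complex Lie group, then $\cO(M,H)$ is a $C^0$-regular complex analytic Lie group with Lie algebra $\cO(M,\h)$. Its underlying real structure is the natural one.}\\[2.5mm]
The method also applies to real analytic maps, where the modeling space is not metrizable:

\paragraph{Theorem C} \emph{Let $M$ be a connected real analytic manifold such that $H_*(M,\Z)$ is finitely generated, and $H$ be a real Lie group. Then $C^\omega(M,H)$ has a natural smooth Lie group structure. It is $C^0$-regular, with Lie algebra $C^\omega(M,\h)$.}\\[2.5mm]
The homological hypothesis cannot be weakened:

\paragraph{Theorem D} \emph{Let $M$ be a connected Stein manifold, resp., a connected real analytic manifold. If $H_*(M,\Z)$ is not finitely generated, then there is $n$ such that $\cO(M,\GL_n(\C))$, resp., $C^\omega(M,\mathrm{U}(n))$, is not locally contractible. In particular, no Lie group structure is compatible with its topology.}\\[2.5mm]
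The closest earlier work is that of Neeb and Wagemann \cite{NaW}. They made $\cO(M,H)$ a complex Lie group if $M$ is a complex curve with finitely generated fundamental group, and also if the universal covering of $H$ is diffeomorphic to a vector space. For curves, their charts come from the logarithmic derivative $f^{-1}df$. In higher dimensions, this form is constrained by the non-linear Maurer--Cartan equation, and the problem remained open outside special cases such as $M=\C^n$. To our knowledge, not even $\cO((\C^\times)^2,\mathrm{SL}_2(\C))$ was known to be a Lie group. In the real analytic category, the logarithmic derivative was used for $M=\R$ (see \cite[Theorem F]{DGS} and \cite[Corollary 8.22]{GloM}); compact $M$ are covered by \cite[Theorem E]{DGS}.

On the topological side, L\'arusson \cite{Lar} showed that spaces of holomorphic maps from a Stein manifold of finite type to an elliptic manifold are absolute neighborhood retracts. For groups, \cite{DoT} then provides a topological manifold structure, but no differentiable one. Manifolds of holomorphic maps on compact strongly pseudoconvex domains were constructed by Forstneri\v{c} \cite{For07}.

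The results of \cite{NaW} and \cite{DGS} allow Banach--Lie groups as targets. Our proofs use compactness and need $\dim H<\infty$. We do not know whether the groups in Theorem A are always complex Lie groups, nor whether those in Theorem C are always real analytic.

Here is the idea of the construction. We consider transformations
\[
\Theta(u)(x)=T(u|_Z,x,u(x))
\]
from $\h$-valued to $H$-valued maps, where $Z\subseteq M$ is finite and each $T(p,x,\cdot)$ is an open embedding $\h\to H$. Such a transformation is injective, but misses many maps. By the Identity Theorem, the members of a compact family of analytic maps are almost determined by finitely many values in one small region. After enlarging $Z$, we can therefore move the images of the embeddings so as to reach a given compact family. The point is to do this with an arbitrarily small change on the families treated before. For $\K=\C$, this is achieved by Fatou--Bieberbach maps and Anders\'en--Lempert theory; for $\K=\R$, by Gaussian smoothing. As spaces of germs are countable unions of compact sets, a sequence of such steps converges to a chart. The scheme is related in spirit to the push-out method of Dixon and Esterle \cite{DiE} and to the back-and-forth arguments of infinite-dimensional topology \cite{BeP}.

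Section~\ref{sec-prel} collects known facts, and Section~\ref{sec-top} extracts what we need from the homological hypothesis. The iteration is set up in Section~\ref{sec-approx}. Theorems A, B, C and D are then proved in Sections~\ref{sec-hol}, \ref{sec-aff}, \ref{sec-real} and \ref{sec-nec}, respectively.

\section{Preliminaries and notation}\label{sec-prel}

Differential calculus in locally convex spaces is understood as in \cite{Mil84} and \cite{Neeb}. We fix a euclidean (or hermitian) norm on $\h$ and write $B_R$ for the open ball of radius $R$ around $0$. A statement holds \emph{near} a set if it holds on an open neighborhood of it. Smooth maps on a finite-dimensional manifold \emph{converge near} a compact set if they converge, with all derivatives, locally uniformly on a fixed neighborhood. An \emph{open embedding} is a diffeomorphism onto an open set.

\begin{numba}[Groups of germs]\label{germs}
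Let $K\subseteq M$ be compact and non-empty. Then $\Germ_\K(K,\h)$ is a Silva space: it is the direct limit of a sequence of Banach spaces of bounded holomorphic functions (its \emph{steps}), with compact inclusion maps. The group $\Germ_\K(K,H)$ is a $C^0$-regular Lie group over $\K$, and $\xi\mapsto\exp\circ\,\xi$ is a local diffeomorphism at $0$. See \cite[Theorem C]{DGS} for $\K=\C$, and \cite[Theorem D]{DGS}, \cite[\S8]{GloM} for $\K=\R$. We use three standard properties.
\begin{itemize}
\item[(S1)] A map on an open subset of a Silva space is smooth if its restriction to each step is smooth \cite[Lemma 9.7]{GloD}. Likewise for complex analyticity.
\item[(S2)] Let $\phi$ be an analytic map from an open set $O\subseteq H$ to a Lie group. The germs $f$ with $f(K)\subseteq O$ form an open set, on which $f\mapsto\phi\circ f$ is smooth (complex analytic if $\K=\C$). By (S1), this reduces to superposition operators between Banach spaces of bounded holomorphic functions.
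\item[(S3)] Let $H$ be connected. Each open subset of $\Germ_\K(K,\h)$ or of $\Germ_\K(K,H)$ contains a sequence of metrizable compact sets such that each of its compact subsets lies in one of them. This holds in Silva spaces, and the group has a countable atlas since $C(K,H)$ is separable.
\end{itemize}
\end{numba}

\begin{numba}[Approximation on Stein manifolds]\label{oka}
Let $X$ be a Stein manifold, $C\subseteq X$ a holomorphically convex compact set, and $H$ a complex Lie group.
\begin{itemize}
\item[(a)] (Oka--Weil) If $\zeta$ is a holomorphic function near $C$, there are $\zeta^i\in\cO(X)$ which converge to $\zeta$ near $C$.
\item[(b)] (Grauert) If $g$ is an $H$-valued holomorphic map near $C$ and $g|_C$ is homotopic to the constant map $1$, then $g|_C$ is a uniform limit of maps in $\cO(X,H)$. Moreover, $\cO(X,H)\to C(X,H)$ is a weak homotopy equivalence.
\end{itemize}
See \cite{Hor} for (a), and \cite{Gra57}, \cite[Chapter 5]{For17} for (b). In (b), the null-homotopy extends to a neighborhood of $C$. So $g$ agrees near $C$ with a continuous map on $X$, which is the usual form of the hypothesis.
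\end{numba}

\begin{defn}
An \emph{exhaustion} is a sequence $(K_m)_{m\ge0}$ of non-empty compact sets with union $M$, each contained in the interior of the next. Given one, put $G_m:=\Germ_\K(K_m,H)$ and $\g_m:=\Germ_\K(K_m,\h)$. Thus $G=\varprojlim G_m$, and $\g:=\varprojlim\g_m$ is $\cO(M,\h)$ or $C^\omega(M,\h)$.

A map to $G$ is \emph{levelwise smooth} if it is smooth as a map to each $G_m$. A map $\Psi\colon U\to\g$ on an open set $U\subseteq G$ is \emph{of finite level} if, for each $k$, its component $U\to\g_k$ is the composition of a restriction map $U\to G_m$ with a smooth map on an open subset of $G_m$.
\end{defn}

\begin{lem}[One chart suffices]\label{criterion}
Let $\Theta\colon V\to U$ be a levelwise smooth bijection between non-empty open sets $V\subseteq\g$ and $U\subseteq G$, whose inverse $\Psi$ is of finite level. Then $G$ has a natural Lie group structure, which is $C^0$-regular with Lie algebra $\g$. If $\K=\C$ and the hypotheses hold with ``complex analytic'' in place of ``smooth,'' then $G$ is a complex Lie group.
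\end{lem}

\begin{proof}
Both $\Theta$ and $\Psi$ are continuous, so the maps $f\mapsto\Psi(g^{-1}f)$ for $g\in G$ are charts. If $\gamma$ is levelwise smooth, then $\Psi(g^{-1}\gamma)$ is smooth where defined, because all of its components are. Taking for $\gamma$ the translates of $\Theta$, we see that the charts are compatible. We also see that levelwise smooth maps are smooth, and the converse holds since $\Theta$ is levelwise smooth. Hence the group operations are smooth and the structure is natural.

The restriction maps induce a continuous homomorphism $L(G)\to\g$ of Lie algebras. It is injective as $\Psi$ is of finite level. The derivative at $0$ of the levelwise smooth map $\xi\mapsto\exp\circ\,\xi$ is a continuous right inverse. So $L(G)\cong\g$.

The evolutions of $\gamma\in C([0,1],\g)$ in the groups $G_m$ are compatible. They define a curve in $G$ which is levelwise $C^1$, hence $C^1$, and is the evolution of $\gamma$. Its endpoint depends levelwise smoothly on $\gamma$. The complex case is proved in the same way.
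\end{proof}

\section{Homotopies along an exhaustion}\label{sec-top}

In this section, we show that maps on $M$ can be contracted in such a way that the homotopy on $K_m$ only uses the map on $K_{m+1}$. Given an exhaustion and compact sets $Q_1\supseteq Q_2\supseteq\cdots$, almost all of which are empty, we define the \emph{staircases}
\[
\St(Q):=\bigcup_{m\ge1}Q_m\times K_m\quad\text{and}\quad\St^+(Q):=\bigcup_{m\ge1}Q_m\times K_{m+1}.
\]
``Null-homotopic'' will mean homotopic to the constant map $1$.

\begin{lem}[Contraction Lemma]\label{contract}
Assume that $H_*(M,\Z)$ is finitely generated. Then each exhaustion has a subsequence $(K_m)_{m\ge0}$ such that the following holds, for all $Q$ as above, all Lie groups $H$ and all continuous maps $g\colon\St^+(Q)\to H$.
\begin{itemize}
\item[\rm(a)] If $g|_{Q_1\times K_1}$ is null-homotopic, then so is $g|_{\St(Q)}$.
\item[\rm(b)] If $g=1$ on $Q_1\times K_1$, then $g|_{\St(Q)}$ has a null-homotopy which is constantly $1$ on $\{p\}\times K_{m-1}$ whenever $p\in Q_m$ and $g=1$ on $\{p\}\times K_m$.
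\end{itemize}
\end{lem}

\begin{proof}
Triangulate $M$ and choose a vertex $x_0$. The reduced suspension $\Sigma M$ is simply connected and has finitely generated homology, so it is homotopy equivalent to a finite complex \cite[Proposition 4C.1]{Hat}. Its identity map is therefore homotopic to a map into $\Sigma C$, for a finite connected subcomplex $C\ni x_0$.

For a connected subcomplex $Y\ni x_0$, let $J(Y)$ be the James reduced product, that is, the free monoid on $Y$ with unit $x_0$. The natural map $J(Y)\to\Omega\Sigma Y$ is a weak equivalence \cite[Theorem 4J.1]{Hat}. Passing to adjoints, we obtain a homotopy $h_t\colon M\to J(M)$ such that $h_0$ is the inclusion and $h_1(M)\subseteq J(C)$. A compact subset of $J(M)$ consists of words of bounded length with letters in a finite subcomplex. We can thus choose the subsequence such that $C\subseteq K_0$ and, for $x\in K_{m-1}$ and all $t$, the letters of $h_t(x)$ lie in a finite subcomplex contained in $K_m$.

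For a word $y_1\cdots y_k$, put
\[
g[p;y_1\cdots y_k]:=g(p,x_0)\prod_{l=1}^k\big(g(p,x_0)^{-1}g(p,y_l)\big).
\]
This does not change if letters $x_0$ are inserted, and it is continuous on words of bounded length. So $c_t(p,x):=g[p;h_t(x)]$ is a homotopy on $\St(Q)$ with $c_0=g$. The map $c_1$ only involves $g|_{Q_1\times K_1}$. Inserting a null-homotopy of this restriction into the formula for $c_1$ proves (a). In the situation of (b), we have $c_1=1$, and $c_t$ has the stated property.
\end{proof}

\section{Approximate charts}\label{sec-approx}

Until the end of Section~\ref{sec-real}, the homology $H_*(M,\Z)$ is finitely generated and we are in one of two cases.
\begin{itemize}
\item In the \emph{complex case}, $M$ is Stein and $H$ is simply connected. The last assumption will be removed at the end of Section~\ref{sec-hol}.
\item In the \emph{real case}, $M$ is non-compact and $H$ is connected. This is no loss: for compact $M$ we have $G=\Germ_\R(M,H)$, and the maps into the identity component of $H$ form an open subgroup of $G$.
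\end{itemize}
We fix an exhaustion as in Lemma~\ref{contract} by connected sets, such that $K_0$ has an interior point $x_0$. In the complex case, we take the $K_m$ holomorphically convex; components of regular sublevel sets of a strictly plurisubharmonic exhaustion function will do.

\begin{lem}\label{iota}
There is a $\K$-analytic open embedding $\iota\colon\h\to H$ with $\iota(0)=1$. Moreover, $H$ can be realized as a closed $\K$-analytic submanifold of some $\K^N$ (algebraic if $\K=\C$), with a $\K$-analytic retraction $\varrho$ from an open neighborhood onto $H$.
\end{lem}

\begin{proof}
In the real case, take $\iota(w):=\exp(\delta w/\sqrt{1+|w|^2})$ with small $\delta>0$, and use Grauert's embedding theorem \cite{Gra58} and the nearest point retraction.

In the complex case, the Levi decomposition shows that $H$ is biholomorphic to $\C^a\times L$, with $L$ semisimple and hence affine algebraic. This gives the embedding, and $\varrho$ exists by the Docquier--Grauert theorem \cite[Chapter 3]{For17}. The big Bruhat cell of $L$ is isomorphic to $\C^{2b}\times(\C^\times)^l$ with $l\le b$. Since we may translate in $H$, it suffices to embed $\C^2$ openly in $\C\times\C^\times$. The automorphisms of $\C\times\C^\times$ which take $(z,w)$ to
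\[
(z,we^{cz}),\qquad(z+c(w-1),w),\qquad(e^cz,w)\qquad(c\in\C)
\]
fix $(0,1)$, and their derivatives at this point generate $\GL_2(\C)$. So some composition $\phi$ of them has derivative $\frac12\id$. The limit of $2^k(\phi^k-(0,1))$ maps the basin of attraction biholomorphically onto $\C^2$ (cf.\ \cite[\S9]{RoR}).
\end{proof}

We fix $\iota$, $\varrho$ and an open ball $D\subseteq\K^N$ around $1\in H$ in the domain of $\varrho$. We choose $r>0$ with $\iota(\ol B_r)\subseteq D$.

\begin{numba}[Rigid maps and the base family]\label{base}
Let $\mu_k:=k!\,\log(k+e)^k$. A smooth map between real analytic manifolds is \emph{of class $\cQ$} if, in analytic charts, its derivatives of order $k$ are locally bounded by $C^{k+1}\mu_k$ for some $C$. This Denjoy--Carleman class contains the real analytic maps, is closed under composition, and satisfies the Identity Theorem \cite[\S4]{BiM}.

We call a map on $K_m$ \emph{rigid} if it extends to a holomorphic map (complex case), resp., to a map of class $\cQ$ (real case) near $K_m$. Two rigid maps on $K_m$ which agree on $K_0$ are equal.

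We need an open $0$-neighborhood $V_3\subseteq\g_3$ whose restrictions to $K_2$ lie in a compact set $\cV\subseteq C(K_2,\h)$ of rigid maps.

In the complex case, let $V_3$ consist of the germs with $u(K_3)\subseteq B_r$. Let $\cV$ consist of the restrictions of the holomorphic maps from the interior of $K_3$ to $\ol B_r$. It is compact by Montel's theorem.

In the real case, cover $K_2$ by finitely many coordinate balls which are relatively compact in their charts and contained in $K_3$. Let $\|u\|$ be the supremum of $|\partial^\beta u|/\mu_{|\beta|}$ over these balls and all $\beta$. By the Cauchy estimates, this is a continuous seminorm on $\g_3$. Let $V_3$ be its open ball of radius $r$. Let $\cV$ consist of the restrictions of the smooth maps $u$ on the union of the balls with $\|u\|\le r$. It is compact by Ascoli's theorem.

In both cases, put $\cU:=\iota\circ\cV$ and $U_3:=\iota\circ V_3$. By (S2), $U_3$ is open in $G_3$. For $m\ge3$, let $V_m\subseteq\g_m$ and $U_m\subseteq G_m$ be the preimages of $V_3$ and $U_3$. Define $V\subseteq\g$ and $U\subseteq G$ likewise.
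\end{numba}

\begin{defn}
A \emph{test system} is a sequence of compact sets $\cF_m\subseteq C(K_{m+1},H)$ of rigid maps ($m\ge1$), almost all empty, such that $\cF_{m+1}|_{K_{m+1}}\subseteq\cF_m$.
\end{defn}

\begin{lem}[Finitely many values suffice]\label{finite}
Let $(\cF_m)$ be a test system and $\delta>0$. For each sufficiently large finite set $Z\subseteq K_0$, there is a finite sum $A(a,x)=\sum_j\chi_j(a)\phi_j(x)$ such that
\[
|A(f|_Z,x)-f(x)|<\delta\qquad\text{for all }m,\ f\in\cF_m\text{ and }x\in K_{m+1}.
\]
Here the $\chi_j$ are real polynomials on the real vector space $(\K^N)^Z$, and the $\phi_j\colon M\to\K^N$ are continuous, and holomorphic in the complex case.
\end{lem}

\begin{proof}
The pairs $(f,f')\in\cF_m^2$ with $\sup_{K_{m+1}}|f-f'|\ge\delta/2$ form a compact set, and the members of each such pair differ somewhere on $K_0$. So there is a finite set which distinguishes all these pairs, for all $m$. Let $Z$ contain it.

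Given $a\in\cF_1|_Z$, let $m$ be maximal with $a\in\cF_m|_Z$, and pick $f_a\in\cF_m$ with $f_a|_Z=a$. By \ref{oka}\,(a) or Tietze's theorem, there is a map $\phi_a$ on $M$ with $|\phi_a-f_a|<\delta/2$ on $K_{m+1}$. If $f\in\cF_k$ and $f|_Z=a$, then $k\le m$, and hence $|\phi_a-f|<\delta$ on $K_{k+1}$. By compactness, this inequality remains true if $f|_Z$ merely lies in a suitable neighborhood of $a$. Take a finite partition of unity on $\cF_1|_Z$ subordinate to these neighborhoods, and approximate its members by polynomials.
\end{proof}

\begin{defn}
An \emph{approximate chart} $(Z,P,T)$ consists of a finite set $Z\subseteq K_0$, an open set $P\subseteq\h^Z$ and a smooth map $T\colon P\times M\times\h\to H$ such that
\begin{itemize}
\item[(a)] $T(p,\cdot,\cdot)$ is $\K$-analytic and each $T(p,x,\cdot)$ is an open embedding;
\item[(b)] the map $\alpha\colon P\to H^Z$, $\alpha(p)_z:=T(p,z,p_z)$, is an open embedding.
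\end{itemize}
We write $F(p,x,\cdot)$ for the inverse of $T(p,x,\cdot)$. If $u$ is an $\h$-valued map on some $K_m$ with $u|_Z\in P$, we put
\[
\Theta(u)(x):=T(u|_Z,x,u(x)).
\]
An $H$-valued map $f$ is \emph{reached over $K_m$} if $f|_Z=\alpha(p)$ for some $p=:p(f)\in P$, and $f(x)\in T(p,x,\h)$ for all $x\in K_m$. We then put
\[
\Psi(f)(x):=F(p(f),x,f(x))\qquad(x\in K_m).
\]
\end{defn}

Note that $\Theta(u)|_Z=\alpha(u|_Z)$ and $\Psi(f)|_Z=p(f)$. Therefore $\Theta$ and $\Psi$ are mutually inverse.

We can \emph{enlarge} $Z$ to any finite set $Z'\subseteq K_0$ containing it, by letting $T$ ignore the new coordinates of $p$, which are unrestricted. The new map $\alpha$ is injective and has an invertible, block triangular derivative, so (b) persists. The maps $\Theta$ and $\Psi$ do not change.

\begin{numba}[The iteration]\label{iteration}
By (S3), there are compact sets $\cV^\nu_m\subseteq V_{m+1}$ and $\cU^\nu_m\subseteq U_{m+1}$, for $m\ge2$ and $\nu\ge0$, with these properties.
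\begin{itemize}
\item They increase with $\nu$, and each compact subset of $V_{m+1}$, resp., $U_{m+1}$ lies in one of them.
\item For fixed $\nu$, almost all of them are empty, and restriction takes $\cV^\nu_{m+1}$ into $\cV^\nu_m$ and $\cU^\nu_{m+1}$ into $\cU^\nu_m$.
\item $\cU^0_m=\emptyset$, and $0\in\cV^0_{m_0}$ for an index $m_0$ to be specified later.
\end{itemize}
Put $\cV^\nu_1:=\cV$ and $\cU^\nu_1:=\cU$. We shall construct approximate charts $(Z_\nu,P_\nu,T_\nu)$, with associated maps $\alpha_\nu$, $\Theta_\nu$ and $\Psi_\nu$, such that
\begin{equation}\label{invariant}
\cV|_{Z_\nu}\subseteq P_\nu,\quad\text{and each }f\in\cU^\nu_m\text{ is reached over }K_m.
\end{equation}
We start with $Z_0:=\emptyset$ and $T_0(p,x,w):=\iota(w)$.

Suppose that $(Z,P,T)=(Z_\nu,P_\nu,T_\nu)$ is given. We have two test systems
\[
\cF^\circ_m:=\Theta_\nu(\cV^\nu_m)\cup\cU^\nu_m\quad\subseteq\quad\cF_m:=\Theta_\nu(\cV^\nu_m)\cup\cU^{\nu+1}_m.
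\]
The members of $\cF^\circ_m$ are reached over $K_m$, and $\cF_1^\circ=\cF_1$. So $p(f)$ is defined for all $f\in\cF_m$, also after enlarging $Z$. Put
\[
Q_m:=p(\cF_m),\qquad Q^\circ_m:=p(\cF^\circ_m);\qquad\text{thus }Q_1=Q_1^\circ\supseteq\cV|_Z.
\]
A \emph{successor} is obtained as follows. We enlarge $Z$, including in it the first $\nu+1$ terms of a fixed dense sequence in $K_0$. Then we replace $P$ by an open neighborhood $P'\subseteq P$ of $Q_1$, and $T$ by a map $T'$ satisfying (a), such that
\begin{equation}\label{interpol}
T'(p,z,p_z)=T(p,z,p_z)\qquad\text{for all }p\in P',\ z\in Z,
\end{equation}
and such that each $f\in\cF_m$ is reached over $K_m$ by $T'$. By \eqref{interpol}, the map $\alpha$ is merely restricted. So a successor is an approximate chart, and it satisfies \eqref{invariant} for $\nu+1$.
\end{numba}

\begin{lem}[Passage to the limit]\label{limit}
Consider a sequence of successors. Assume that there are a levelwise smooth map $\Theta\colon V\to G$ with $\Theta(0)\in U$ and a map $\Psi\colon U\to\g$ of finite level, such that $\Theta_\nu(u)\to\Theta(u)$ and $\Psi_\nu(f)\to\Psi(f)$ pointwise on $K_0$ for all $u\in V$, $f\in U$. Then $\Theta$ restricts to a bijection $V\cap\Theta^{-1}(U)\to U\cap\Psi^{-1}(V)$ as in Lemma~{\rm\ref{criterion}}.
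\end{lem}

\begin{proof}
By \eqref{interpol}, neither $\Theta_\mu(u)|_{Z_\nu}$ nor $\Psi_\mu(f)|_{Z_\nu}$ depends on $\mu\ge\nu$. Hence
\[
\Theta(u)|_{Z_\nu}=\alpha_\nu(u|_{Z_\nu})\quad\text{and}\quad\Psi(f)|_{Z_\nu}=\alpha_\nu^{-1}(f|_{Z_\nu}).
\]
The union of the $Z_\nu$ is dense in $K_0$. For $u\in V$ and $f\in U$, the Identity Theorem now shows that each of the equations $\Theta(u)=f$ and $\Psi(f)=u$ is equivalent to the condition that $\alpha_\nu(u|_{Z_\nu})=f|_{Z_\nu}$ for all $\nu$. The two sets are open, and the first contains $0$.
\end{proof}

\begin{numba}[How smoothness of limits is checked]\label{plaques}
For a smooth map $\phi$ between Banach spaces, defined near a compact set $\mathcal C$, let $\|\phi\|_{\nu,\mathcal C}$ be the supremum over $\mathcal C$ of the norms of its Fr\'echet derivatives of order $\le\nu$. We regard $C(K_m,H)$ as a subset of $C(K_m,\K^N)$, and extend maps defined on its open subsets to open subsets of this Banach space by means of $\varrho$.

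A \emph{plaque} of $V_{m+1}$ is an open ball in a step of $\g_{m+1}$ whose closure in $\g_{m+1}$ lies in $V_{m+1}$. Plaques of $U_{m+1}$ are defined in the same way in the charts $f\exp\xi\mapsto\xi$. By (S1), a map is smooth if it is smooth on all plaques. A plaque is relatively compact, so it lies in some $\cV^j_m$, resp., $\cU^j_m$. The restriction map from a plaque to $C(K_m,\h)$, resp., $C(K_m,\K^N)$ has bounded derivatives of each order. Consequently, if
\[
\|\phi_{\nu+1}-\phi_\nu\|_{\nu,\cV^j_m}\le C\,2^{-\nu}\qquad\text{for all }\nu\ge j,
\]
then the $\phi_\nu$ converge to a smooth map on each plaque contained in $\cV^j_m$. The limit is holomorphic if the $\phi_\nu$ are. The same holds for $\cU^j_m$.
\end{numba}

\section{A regular Lie group structure on {\boldmath$\cO(M,H)$}}\label{sec-hol}

In this section, we treat the complex case and prove Theorem A. Our maps depend on a parameter in a finite-dimensional vector space $E$, and on further variables in complex manifolds. We call such a map \emph{fiberwise holomorphic} if it is real analytic, and holomorphic in all variables other than the parameter.

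\begin{lem}[Approximation on staircases]\label{stair}
\begin{itemize}
\item[\rm(a)] Let $(\cF_m)$ be a test system with $f(K_1)\subseteq D$ for all $f\in\cF_1$, and $W\subseteq H$ be an identity neighborhood. For each sufficiently large finite set $Z\subseteq K_0$, there is a fiberwise holomorphic map $\hat S\colon(\C^N)^Z\times M\to H$ such that
\[
\hat S(f|_Z,x)^{-1}f(x)\in W\qquad\text{for all }m,\ f\in\cF_m\text{ and }x\in K_m.
\]
\item[\rm(b)] Let $\zeta$ be an $\h$-valued fiberwise holomorphic map near a staircase $\St(Q)\subseteq E\times M$. There are an open set $P'\supseteq Q_1$ and fiberwise holomorphic maps $\zeta^i\colon P'\times M\to\h$ which converge to $\zeta$ near $\St(Q)$.
\end{itemize}
\end{lem}

\begin{proof}
Regard $E$ as a real vector space $\R^k$. We claim that $\St(Q)$ is holomorphically convex in the Stein manifold $\C^k\times M$. Let $(q,y)\notin\St(Q)$. If $q\notin Q_1$, use that compact subsets of $\R^k$ are polynomially convex. Otherwise, let $m$ be maximal with $q\in Q_m$. Then $y\notin K_m$, so there is $\phi\in\cO(M)$ with $\phi(y)=1$ and $|\phi|<\frac12$ on $K_m$. For large $\lambda$, the function $\phi(x)\exp(-\lambda\sum_l(p_l-q_l)^2)$ has modulus $<\frac12$ on $\St(Q)$, and it equals $1$ at $(q,y)$. This proves the claim.

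(b) The map $\zeta$ extends holomorphically to a neighborhood of $\St(Q)$ in $\C^k\times M$: local extensions exist, and patch near a compact set as in \cite[Lemma 2.2\,(a)]{DGS}. Now apply \ref{oka}\,(a).

(a) Take $Z$ and $A$ from Lemma~\ref{finite}, with small $\delta$, and let $Q_m:=\cF_m|_Z$. The map $A$ extends holomorphically to $\C^k\times M$. It takes $\St^+(Q)$ into the domain of $\varrho$, and $Q_1\times K_1$ into the ball $D$. Thus $g:=\varrho\circ A$ is holomorphic near $\St^+(Q)$ and null-homotopic on $Q_1\times K_1$. By Lemma~\ref{contract}\,(a), it is null-homotopic on $\St(Q)$. By \ref{oka}\,(b), it can be approximated there by holomorphic maps $\C^k\times M\to H$. The restriction of a good approximation is the desired map $\hat S$.
\end{proof}

The next lemma is a case of the Anders\'en--Lempert theorem with parameters \cite{Kut}. We include the short argument.

\begin{lem}\label{AL}
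For each $R>0$, there is $\rho>0$ such that
\[
\Lambda(\zeta,\eta):=\iota^{-1}(\iota(\zeta)\iota(\eta))
\]
is defined on $B_R\times B_\rho$ and is there the uniform limit of holomorphic maps $\Lambda^i\colon\h\times\h\to\h$ for which each $\Lambda^i(\zeta,\cdot)$ is a biholomorphism of $\h$.
\end{lem}

\begin{proof}
If $\dim\h\le1$, then $\iota$ is bijective and we take $\Lambda^i=\Lambda$. Let $\dim\h\ge2$. For $t\in[0,1]$, the maps
\[
\lambda_{t,\zeta}(\eta):=\Lambda(t\zeta,\eta)-t\zeta
\]
are biholomorphic near $0$ and fix $0$, and $\lambda_{0,\zeta}=\id$. By compactness, there is $\delta>0$ such that the time-dependent vector field $Y_{t,\zeta}:=(\partial_t\lambda_{t,\zeta})\circ\lambda_{t,\zeta}^{-1}$ is defined and holomorphic for $(\zeta,\eta)\in B_{R+1}\times B_\delta$. Choose $\rho$ such that $\lambda_{t,\zeta}(\ol B_\rho)\subseteq B_{\delta/2}$ for all $t$ and $|\zeta|\le R$.

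Solutions of differential equations depend continuously on the vector field. So $\lambda_{1,\zeta}(\eta)$ is the uniform limit, on $\ol B_R\times\ol B_\rho$, of time-one maps of fields which are piecewise constant in $t$ and polynomial in $(\zeta,\eta)$. Every polynomial vector field on $\h$ is a finite sum of holomorphic fields which are complete in complex time (\cite{AnL}; \cite[Chapter 4]{For17}). Thus each of our polynomial fields is a finite sum of terms $q(\zeta)Y(\eta)$, with $q$ a polynomial and $Y$ complete. The flow of such a term consists of biholomorphisms of $\h$ depending holomorphically on $\zeta\in\h$. By the Lie--Trotter formula, compositions of these flows approximate the flow of the sum. Finally, add $\zeta$.
\end{proof}

We shall use approximate charts of the form
\begin{equation}\label{form}
T(p,x,w)=S(p,x)\,\iota\big(\Phi(p,x)^{-1}(w)\big),
\end{equation}
where $S\colon P\times M\to H$ and $\Phi\colon P\times M\times\h\to\h$ are fiberwise holomorphic, and each $\Phi(p,x)$ is a biholomorphism of $\h$. The initial one is of this form.

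\begin{prop}[Inductive step]\label{stepC}
In the situation of {\rm\ref{iteration}}, let $T$ be of the form \eqref{form}, and assume that $f(K_1)\subseteq D$ for all $f\in\cF_1$. Then there are successors $(Z,P',T^i)$ of the form \eqref{form}, with $Z$ and $P'$ independent of $i$, such that $F^i\to F$ near
\[
\Gamma:=\bigcup_m\,\{(p(f),x,f(x))\colon f\in\cF^\circ_m,\ x\in K_m\}
\]
and $T^i\to T$ near $\Gamma':=\{(p,x,F(p,x,y))\colon(p,x,y)\in\Gamma\}$.
\end{prop}

\begin{proof}
Since $\cF^\circ_m$ is compact and reached over $K_m$, there is $R>0$ such that
\begin{equation}\label{radius}
S(p(f),x)^{-1}f(x)\in\iota(\ol B_R)\qquad\text{for all }m,\ f\in\cF^\circ_m\text{ and }x\in K_m.
\end{equation}
Let $\rho$ and $\Lambda^i$ be as in Lemma~\ref{AL}, for the radius $R+1$. After shrinking $\rho$, we have $\iota(\ol B_R)\iota(B_\rho)^{-1}\subseteq\iota(B_{R+1})$. Apply Lemma~\ref{stair}\,(a) to $(\cF_m)$ and $W:=\iota(B_\rho)$, enlarge $Z$ accordingly, and put $S'(p,x):=\hat S(\alpha(p),x)$. Then
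\begin{equation}\label{centre}
S'(p(f),x)^{-1}f(x)\in\iota(B_\rho)\qquad\text{for all }m,\ f\in\cF_m\text{ and }x\in K_m.
\end{equation}
By \eqref{radius} and \eqref{centre}, the maps
\[
\zeta(p,x):=\iota^{-1}\big(S(p,x)^{-1}S'(p,x)\big),\qquad\eta(p,x,y):=\iota^{-1}\big(S'(p,x)^{-1}y\big)
\]
are defined near $\St(Q^\circ)$ and $\Gamma$, with values in $B_{R+1}$ and $B_\rho$, respectively. Near $\Gamma$, we have
\[
F(p,x,y)=\Phi(p,x)\big(\Lambda(\zeta(p,x),\eta(p,x,y))\big).
\]
Choose $\zeta^i\to\zeta$ as in Lemma~\ref{stair}\,(b), and define biholomorphisms of $\h$ by
\[
\Phi^i_0(p,x):=\Phi(p,x)\circ\Lambda^i(\zeta^i(p,x),\cdot).
\]
Then $\Phi_0^i(p,x)(\eta(p,x,y))\to F(p,x,y)$ near $\Gamma$.

It remains to arrange \eqref{interpol}. For $p\in Q_1=Q^\circ_1$ and $z\in Z$, the point $(p,z,\alpha(p)_z)$ lies in $\Gamma$. Moreover, $F(p,z,\alpha(p)_z)=p_z$ for all $p\in P$. So the maps
\[
c^i_z(p):=p_z-\Phi^i_0(p,z)\big(\eta(p,z,\alpha(p)_z)\big)
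\]
are defined on a small neighborhood $P'\subseteq P$ of $Q_1$, and tend to $0$ there with all derivatives. Choose $e_z\in\cO(M)$ with $e_z(z)=1$ which vanishes at the other points of $Z$. Put
\[
\Phi^i(p,x):=\Phi^i_0(p,x)+\sum_{z\in Z}e_z(x)c^i_z(p),\qquad T^i(p,x,w):=S'(p,x)\,\iota\big(\Phi^i(p,x)^{-1}(w)\big).
\]
Then $\Phi^i(p,z)$ takes $\eta(p,z,\alpha(p)_z)$ to $p_z$, which is \eqref{interpol}. The image of $T^i(p,x,\cdot)$ is $S'(p,x)\iota(\h)$. By \eqref{centre}, each $f\in\cF_m$ is therefore reached over $K_m$, and $T^i$ is a successor.

Finally, $F^i(p,x,y)=\Phi^i(p,x)(\eta(p,x,y))$ converges to $F$ near $\Gamma$. Thus the open embeddings $(p,x,y)\mapsto(p,x,F^i(p,x,y))$ converge near $\Gamma$ to an open embedding. By the inverse function theorem, their inverses converge near $\Gamma'$.
\end{proof}

\noindent{\bf Proof of Theorem A.} First, let $H$ be simply connected. Take $m_0:=3$ in \ref{iteration}. Choose $\ve>0$ so small that the points at distance $\le2\ve$ from $\iota(\ol B_r)$ lie in $D$, and the points of $H$ at distance $\le2\ve$ from $1$ lie in $\iota(B_r)$.

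For each $m$, consider $\Theta_\nu$ and $\Psi_\nu$ as maps between spaces of continuous functions on $K_m$. They are superposition operators whose parameter depends on finitely many values. So they are smooth, and their derivatives at points of $\cV^\nu_m$ and $\cU^\nu_m$ are expressed by those of $T_\nu$ on $\Gamma'$, of $F_\nu$ on $\Gamma$, and of $\alpha_\nu^{-1}$. Taking $i$ large in Proposition~\ref{stepC}, we thus obtain a successor such that
\begin{equation}\label{close}
\|\Theta_{\nu+1}-\Theta_\nu\|_{\nu,\cV^\nu_m}\le2^{-\nu}\ve\quad\text{and}\quad\|\Psi_{\nu+1}-\Psi_\nu\|_{\nu,\cU^\nu_m}\le2^{-\nu}\ve
\end{equation}
for the finitely many $m$ concerned. The case $m=1$ shows that $\Theta_{\nu+1}(u)$ maps $K_1$ into $D$ for all $u\in\cV$. So the proposition can be applied again.

By \eqref{close} and \ref{plaques}, we get smooth limit maps
\[
V_{m+1}\to C(K_m,H)\quad\text{and}\quad U_{m+1}\to C(K_m,\h)\qquad(m\ge2).
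\]
Their values are holomorphic on the interior of $K_m$. They therefore define smooth maps $V_{m+1}\to G_{m-1}$ and $U_{m+1}\to\g_{m-1}$, which are compatible with restriction. We obtain a levelwise smooth map $\Theta\colon V\to G$ and a map $\Psi\colon U\to\g$ of finite level. As $0\in\cV^0_3$, the map $\Theta(0)$ is within $2\ve$ of $1$ on $K_3$, whence $\Theta(0)\in U$. Lemmas~\ref{limit} and \ref{criterion} finish the proof in this case.

Now let $H$ be arbitrary, and $\kappa\colon\widetilde H\to H$ be the universal covering of its identity component. Carry out the construction for $\widetilde H$, with $r$ so small that $\kappa$ is injective on $\iota(B_r)$. The set $W:=\kappa(\iota(B_r))$ is open and contractible. Let $m\ge3$, and let $f\in G_{m+1}$ map $K_3$ into $W$. Then $f|_{K_m}$ is null-homotopic by Lemma~\ref{contract}\,(a), applied with one-point parameter sets. So it has a unique lift $\tilde f$ with $\tilde f(K_3)\subseteq\iota(B_r)$. The germ of $\tilde f$ around $K_{m-1}$ depends complex analytically on $f$, since $f\exp\xi$ lifts to $\tilde f\exp\xi$ for small $\xi$. Hence composition with $\kappa$ maps $U$ homeomorphically onto the open set $\{f\in\cO(M,H)\colon f(K_3)\subseteq W\}$, and it turns the bijection of Lemma~\ref{limit} into one to which Lemma~\ref{criterion} applies for $H$.\hfill$\Box$

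\section{Holomorphic charts for affine varieties}\label{sec-aff}

In Section~\ref{sec-hol}, non-holomorphic dependence on the parameter entered only through Lemma~\ref{stair}. We now show that it can be avoided if $M$ is a connected smooth affine variety, of dimension $n\ge1$.

By Noether normalization, there is a finite surjective morphism $\pi\colon M\to\C^n$. The proper real polynomial function $|\pi|^2$ has finitely many critical values \cite[Corollary 2.8]{Mil68}. We use an exhaustion
\[
K_m=\{x\in M\colon|\pi(x)|\le R_m\},
\]
with $R_0^2$ larger than all of them. The gradient flow provides a deformation retraction of $M$ onto each $K_m$ along which $|\pi|$ does not increase. Thus the $K_m$ are connected and $H_*(M,\Z)$ is finitely generated. The $K_m$ are also holomorphically convex. We choose the $R_m$ such that Lemma~\ref{contract} applies.

As $\pi$ is a finite map between manifolds of equal dimension, $\pi_*\cO_M$ is a locally free sheaf on $\C^n$. It is free by the Oka--Grauert principle. So there are $b_1,\dots,b_d\in\cO(M)$ such that, for every $R$, each holomorphic function $f$ on $\{|\pi|<R\}$ is uniquely of the form $\sum_l(f_l\circ\pi)\,b_l$. The $f_l$ depend continuously on $f$, by the open mapping theorem. Let $\tau_if\in\cO(M)$ be obtained by replacing each $f_l$ by its Taylor polynomial of degree $i$ at $0$. Then $\tau_i$ is a finite rank operator which does not depend on $R$. Moreover, $\tau_if\to f$ locally uniformly on $\{|\pi|<R\}$, and uniformly for $f$ in bounded sets.

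\begin{lem}\label{stairhol}
For this exhaustion, the map $\hat S$ in Lemma~{\rm\ref{stair}\,(a)} can be chosen holomorphic. If $E$ is a complex vector space and $\zeta$ is holomorphic, then so can the $\zeta^i$ in Lemma~{\rm\ref{stair}\,(b)}.
\end{lem}

\begin{proof}
For (b), put $\zeta^i(p,\cdot):=\tau_i(\zeta(p,\cdot))$, for $p$ near $Q_1$. If $p$ is near $Q_m$, then $\zeta(p,\cdot)$ is holomorphic and uniformly bounded on a fixed set $\{|\pi|<R_m+\delta\}$. So $\zeta^i\to\zeta$ near $Q_m\times K_m$.

For (a), note that $\tau_if\to f$ uniformly on $K_m$, uniformly for $f\in\cF_m$. The finitely many coefficients of $\tau_if$ are continuous for the supremum norm on $K_0$, and hence are given by measures on $K_0$. On the equicontinuous set $\cF_1$, these can be approximated uniformly by finitely supported measures. Thus there are a finite set $Z\subseteq K_0$ and a holomorphic map $A\colon(\C^N)^Z\times M\to\C^N$, linear in the first variable, such that $A(f|_Z,x)$ is as close to $f(x)$ as we like for $f\in\cF_m$, $x\in K_m$. Let $Q_m:=\cF_m|_Z$.

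Write $H=q^{-1}(0)$ for a polynomial map $q$ on $\C^N$. Let $C$ exceed the supremum norms of all members of the test system. Choose $\delta>0$ such that $\varrho$ is defined on the compact set $\{y\colon|y|\le C,\ |q(y)|\le\delta\}$. These choices do not depend on $A$. If $A$ is accurate enough, then $A(Q_1\times K_1)\subseteq D$, and the continuous plurisubharmonic function
\[
\phi:=\max\big(|A|/C,\ |q\circ A|/\delta\big)
\]
is $\le1$ on $\St(Q)$. Put
\[
v(a,x):=\max\{\phi(a,y)\colon|\pi(y)|\le\max(|\pi(x)|,R_1)\}.
\]
Then also $v\le1$ on $\St(Q)$.

We claim that $v$ is plurisubharmonic. The function $\phi_*(a,w):=\max_{\pi(y)=w}\phi(a,y)$ is continuous, and plurisubharmonic off the branch locus, hence everywhere. By the maximum principle on balls in $\C^n$,
\[
v(a,x)=\max\Big(\max_{\gamma\in\mathrm U(n)}\phi_*(a,\gamma\pi(x)),\ \max_{|w|\le R_1}\phi_*(a,w)\Big).
\]
This is a continuous supremum of plurisubharmonic functions, as claimed.

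On a Stein manifold, holomorphic and plurisubharmonic hulls coincide \cite[Chapters IV and V]{Hor}. So $v\le1$ on the holomorphically convex hull $\mathcal H$ of $\St(Q)$. Let $k_t$ be the deformation retraction of $M$ onto $K_1$. Then $\varrho(A(a,k_t(x)))$ is defined for all $(a,x)\in\mathcal H$ and all $t$. For these points, $a$ lies in the convex hull of $Q_1$, whence $A(a,k_1(x))\in D$. Thus $\varrho\circ A$ is holomorphic near $\mathcal H$ and null-homotopic on $\mathcal H$. Now \ref{oka}\,(b) provides $\hat S$.
\end{proof}

\noindent{\bf Proof of Theorem B.} Repeat the proof of Theorem A, using Lemma~\ref{stairhol} in Proposition~\ref{stepC}. By induction, all of $S$, $\Phi$, $T_\nu$ and $\alpha_\nu$ are holomorphic. Hence so are $\Theta_\nu$ and $\Psi_\nu$, and their limits are complex analytic by \ref{plaques} and (S1). The passage from $\widetilde H$ to $H$ preserves this, and the complex version of Lemma~\ref{criterion} applies.\hfill$\Box$

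\section{A regular Lie group structure on {\boldmath$C^\omega(M,H)$}}\label{sec-real}

We turn to the real case. Here the new center of $T$ can be kept close to the old one on the families already treated, so that no biholomorphisms are needed. However, convergence has to take place on fixed complex domains.

Embed $M$ as a closed real analytic submanifold of some $\R^n$, with $x_0=0$ \cite{Gra58}. Choose radii $0<s_1\le s_2\le\cdots$ tending to $\infty$ such that
\[
M\cap\{y\in\R^n\colon|y|\le s_m\}\subseteq K_{m-1}.
\]
Let $\Omega_m\subseteq\C^n$ be the open ball of radius $s_m/2$ around $0$. Let $\fb_m$ be the real Banach--Lie algebra of bounded holomorphic maps $\Omega_m\to\h_\C$ which take real points to $\h$. If $K_k\subseteq\Omega_m$, then restriction $\fb_m\to\g_k$ is continuous.

We call $\zeta\colon P\times\C^n\to\h_\C$ a \emph{generator} if it is smooth, holomorphic in the second variable, and $\h$-valued on $P\times\R^n$. It defines a smooth map $P\to\fb_m$ for each $m$. We shall use approximate charts
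\begin{equation}\label{formR}
T(p,x,w)=S(p,x)\,\iota(w),
\end{equation}
where $S$ is a finite product of exponentials of generators.

\begin{prop}[Inductive step]\label{stepR}
In the situation of {\rm\ref{iteration}}, let $T$ be of the form \eqref{formR}. Then there are successors $(Z,P',T^i)$ of this form, with
\[
S^i=S\,\exp(\zeta^i_1)\cdots\exp(\zeta^i_L)
\]
and $Z$, $P'$, $L$ independent of $i$, such that the generators $\zeta^i_l\colon P'\to\fb_m$ tend to $0$ near $Q^\circ_m$, for each $m$.
\end{prop}

\begin{proof}
\emph{Step 1: A continuous correction.} Choose $R$ as in \eqref{radius}, and an identity neighborhood $W\subseteq H$ with
\[
\iota(\ol B_R)W^{-1}\subseteq\iota(B_{R+1})\quad\text{and}\quad\iota(\ol B_{R+1})W\subseteq\iota(\h).
\]
Apply Lemma~\ref{finite} to $(\cF_m)$ with small tolerance, and enlarge $Z$ accordingly. Then $S'(p,x):=\varrho(A(\alpha(p),x))$ is defined near $\St^+(Q)$, and $S'(p(f),x)^{-1}f(x)\in W$ for $f\in\cF_m$, $x\in K_m$. So $g_0:=S^{-1}S'$ maps $\St(Q^\circ)$ into $\iota(B_{R+1})$.

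Let $\tilde Q_m$ and $\tilde Q^\circ_m$ be the closed $\delta$-neighborhoods of $Q_m$ and $Q^\circ_m$. For small $\delta>0$, they lie in $P$, the map $g_0$ is defined on $\St^+(\tilde Q)$, and it takes $\St(\tilde Q^\circ)$ into $\iota(B_{R+1})$. Choose a continuous function $\chi\colon\St^+(\tilde Q)\to[0,1]$ which is $1$ on $\St(\tilde Q^\circ)$ and is supported in $g_0^{-1}(\iota(B_{R+1}))$. Put
\[
g:=g_0\cdot\iota\big(\chi\cdot\iota^{-1}(g_0)\big)^{-1},
\]
where the second factor is $1$ off the support of $\chi$. Then $g=1$ on $\St(\tilde Q^\circ)$, and $g^{-1}g_0$ takes values in $\iota(B_{R+1})$. Consequently
\begin{equation}\label{reachR}
g(p(f),x)^{-1}S(p(f),x)^{-1}f(x)\in\iota(\h)\qquad\text{for all }m,\ f\in\cF_m\text{ and }x\in K_m.
\end{equation}

\emph{Step 2: Factorization.} Since $\tilde Q_1=\tilde Q^\circ_1$, Lemma~\ref{contract}\,(b) gives a null-homotopy of $g|_{\St(\tilde Q)}$ which is constantly $1$ on all the sets $\tilde Q^\circ_m\times K_{m-1}$. Subdividing it finely, we write
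\[
g=\exp(\zeta_1)\cdots\exp(\zeta_L)\quad\text{on }\St(\tilde Q),
\]
with continuous maps $\zeta_l\colon\St(\tilde Q)\to\h$ which vanish on these sets. By the choice of $s_m$, we can extend $\zeta_l$ by $0$ to the sets $\tilde Q^\circ_m\times\{|y|\le s_m\}$. By Tietze's theorem, we can extend it further to a compactly supported continuous map on $\h^Z\times\R^n$.

Now mollify $\zeta_l$ in the variable $p$, with a kernel supported in the ball of radius $\delta/2$. If the kernel is concentrated enough, then \eqref{reachR} remains true for the product of the exponentials of the mollified maps, which we call $\zeta_l$ again. For $p$ within $\delta/2$ of $Q^\circ_m$, the map $\zeta_l(p,\cdot)$ vanishes on $K_{m-1}$ and on $\{|y|\le s_m\}$. Let $P'$ be the open $\delta/2$-neighborhood of $Q_1$.

\emph{Step 3: Gaussian smoothing.} For positive integers $j$, consider the generators
\[
\xi^j_l(p,x):=\Big(\frac j\pi\Big)^{n/2}\int_{\R^n}\zeta_l(p,y)\exp\Big(-j\sum_{k=1}^n(x_k-y_k)^2\Big)\,dy.
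\]
For real $x$, they converge uniformly to $\zeta_l$ as $j\to\infty$, together with all derivatives in $p$. If $x\in\Omega_m$ and $|y|\ge s_m$, then
\[
\mathrm{Re}\sum_k(x_k-y_k)^2\ge(|y|-|\mathrm{Re}\,x|)^2-|\mathrm{Im}\,x|^2\ge s_m^2/8.
\]
So $\xi^j_l\to0$ near $Q^\circ_m$, as maps to $\fb_m$. For $z\in Z\subseteq K_0$, we also have $\xi^j_l(\cdot,z)\to0$ on $P'$, with all derivatives. Choose real polynomials $e_z$ with $e_z(z)=1$ which vanish at the other points of $Z$, and put
\[
\zeta^j_l(p,x):=\xi^j_l(p,x)-\sum_{z\in Z}e_z(x)\,\xi^j_l(p,z).
\]
These generators vanish on $P'\times Z$, which gives \eqref{interpol}. They still tend to $0$ in $\fb_m$ near $Q^\circ_m$, and to $\zeta_l$ uniformly on $\St(Q)$. By \eqref{reachR} and compactness, each $f\in\cF_m$ is reached over $K_m$ for all large $j$. Discarding finitely many terms and relabeling, we obtain the successors.
\end{proof}

\noindent{\bf Proof of Theorem C.} In \ref{iteration}, take $m_0\ge3$ with $K_3\subseteq\Omega_{m_0}$. We apply Proposition~\ref{stepR} repeatedly, choosing the index $i$ as follows.

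Once the $j$th approximate chart has been constructed, we fix numbers $\ve_{m,j}>0$, for $m\ge2$, with these properties.
\begin{itemize}
\item The Baker--Campbell--Hausdorff series converges for elements of $\fb_m$ of norm $\le3\ve_{m,j}$.
\item If $\beta\in\fb_m$, $\|\beta\|\le2\ve_{m,j}$, $f\in\cU^j_m$ and $x\in M\cap\Omega_m$, then
\begin{equation}\label{margin}
\exp(-\beta(x))\,S_j(p(f),x)^{-1}f(x)\in\iota(\h).
\end{equation}
This is possible since $\cU^j_m$ is compact and reached over $K_m$.
\item If $\beta\in\fb_{m_0}$ and $\|\beta\|\le2\ve_{m_0,0}$, then $\exp\circ\,\beta\in U_3$.
\end{itemize}
For $\nu\ge j$, let $\beta_\nu=\beta_\nu^{m,j}$ be the Baker--Campbell--Hausdorff product in $\fb_m$ of the generators introduced between stage $j$ and stage $\nu$. Thus $\beta_j=0$ and
\[
S_\nu=S_j\exp(\beta_\nu)\quad\text{on }M\cap\Omega_m.
\]
We regard $\beta_\nu$ as a function of $u$ near $\cV^j_m$, through $p=u|_{Z_\nu}$. We also regard it as a function $\tilde\beta_\nu$ of $f$ near $\cU^j_m$, through $p=\alpha_\nu^{-1}(f|_{Z_\nu})$.

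In the step from $\nu$ to $\nu+1$, the parameters of $\cV^j_m$ and $\cU^j_m$ lie in $Q^\circ_m$ for all $j\le\nu$. So the new generators tend to $0$ near them. Only finitely many of these sets are non-empty. Hence, for large $i$, the products $\beta^{m,j}_{\nu+1}$ are defined near them and satisfy
\[
\|\beta_{\nu+1}-\beta_\nu\|_{\nu,\cV^j_m}\le2^{-\nu}\ve_{m,j},\qquad\|\tilde\beta_{\nu+1}-\tilde\beta_\nu\|_{\nu,\cU^j_m}\le2^{-\nu}\ve_{m,j}.
\]
In particular, they have norm $<2\ve_{m,j}$ on these sets, and the induction continues.

By \ref{plaques}, the limits $\beta$ and $\tilde\beta$ are smooth $\fb_m$-valued maps on each plaque contained in $\cV^j_m$, resp., $\cU^j_m$. Given $k$, choose $m\ge2$ with $K_k\subseteq\Omega_m$. For $u\in\cV^j_m$ and $f\in\cU^j_m$, the maps $\Theta_\nu(u)$ and $\Psi_\nu(f)$ converge on $M\cap\Omega_m$ to
\begin{align*}
\Theta(u)&=S_j(u|_{Z_j},\cdot)\,\exp(\beta(u))\,(\iota\circ u),\\
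\Psi(f)&=\iota^{-1}\circ\big(\exp(-\tilde\beta(f))\,S_j(p(f),\cdot)^{-1}f\big);
\end{align*}
the second expression is defined by \eqref{margin}. By (S2) and the smoothness of the operations of $G_k$, these formulas define maps to $G_k$ and $\g_k$ which are smooth on plaques. Being pointwise limits, they do not depend on $j$ and are compatible with restriction. So we have smooth maps $V_{m+1}\to G_k$ and $U_{m+1}\to\g_k$. They combine to a levelwise smooth map $\Theta\colon V\to G$ and a map $\Psi\colon U\to\g$ of finite level. Finally, $\Theta(0)=\exp(\beta^{m_0,0}(0))$ near $K_3$, whence $\Theta(0)\in U$. Lemmas~\ref{limit} and \ref{criterion} apply.\hfill$\Box$

\section{Necessity of the homological condition}\label{sec-nec}

In this section, $M$ is any connected Stein manifold and $H=\GL_n(\C)$, or $M$ is any connected real analytic manifold and $H=\mathrm U(n)$. The exhaustion is arbitrary.

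\begin{lem}\label{countable}
If some identity neighborhood of $G$ is contractible in $G$, then all homotopy groups of $C(M,\mathrm U(n))$ are countable.
\end{lem}

\begin{proof}
The neighborhood contains the preimage of an identity neighborhood $W\subseteq G_m$, for some $m$. Consider uncountably many continuous maps $\mathbb S^i\to G$. By (S3), uncountably many of the induced maps to $G_m$ take values in one metrizable compact set $C$. Since $C(\mathbb S^i,C)$ is separable and metrizable, there are two members $f,f'$ of the family such that $f^{-1}f'$ takes values in $W$, as a map to $G_m$. Then $f$ and $f'$ are homotopic in $G$. So there are only countably many homotopy classes of maps $\mathbb S^i\to G$.

Every continuous map $\mathbb S^i\times M\to H$ is homotopic to one which comes from a continuous map $\mathbb S^i\to G$. In the complex case, this is \ref{oka}\,(b). In the real case, it is homotopic to a real analytic map, by the approximation theorem of Whitney and Grauert \cite{Gra58}. To finish, note that the homotopy groups of a topological group inject into the sets of free homotopy classes, and that $\GL_n(\C)\simeq\mathrm U(n)$.
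\end{proof}

\noindent{\bf Proof of Theorem D.} Suppose that the groups are locally contractible for all $n$. Apply Lemma~\ref{countable} and the exact sequence of the fibration
\[
C(M,\mathrm U(n))\to C(M,\mathbb S^{2n-1}),
\]
whose fiber over a constant map is $C(M,\mathrm U(n-1))$. We find that the groups
\[
[\Sigma^iM_+,\mathbb S^{2n-1}]=\pi_i\big(C(M,\mathbb S^{2n-1})\big)
\]
are countable for all $i\ge2$ and $n\ge2$. Given $k\in\Z$, take $n$ large and $i:=2n-1-k$. As $M$ is finite-dimensional, Freudenthal's theorem identifies this group with the $k$th stable cohomotopy group of $M_+$. So all of these are countable.

By induction on the number of cells, there are only countably many stable homotopy classes of maps from $M_+$ to any finite spectrum. The Eilenberg--MacLane spectrum of $\Z$ has a model with finite skeleta. Using finite-dimensionality again, we deduce that $H^q(M,\Z)$ is countable for all $q$. But if $H_q(M,\Z)$ is not finitely generated, then $H^q(M,\Z)$ or $H^{q+1}(M,\Z)$ is uncountable \cite[Proposition 3F.12]{Hat}. Hence $H_*(M,\Z)$ is finitely generated, contrary to the hypothesis.\hfill$\Box$

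\end{document}
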